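\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[top=1.3in, bottom=1.3in, left=1.1in, right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A pointwise formula for the mass of asymptotically Schwarzschild smooth metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almaraz, de Lima and Wang attached a mass to asymptotically Schwarzschild smooth metric measure spaces $(M^{n+1},g,v^mdvol_g)$ modeled on the half-space, computed it, and proved that it does not depend on the asymptotic coordinates. We give a short and self-contained proof of their theorem. We show that the mass can be read off from the values at infinity of the function $v^{n+m-1}(1-|dv|_g^2)$. Since this function is defined without coordinates, invariance follows with no analysis of coordinate changes.
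\end{abstract}

\section{Introduction}\label{sec:intro}

The mass of Arnowitt, Deser and Misner \cite{adm} is a flux integral written in a chart at infinity, so one has to prove that all admissible charts give the same number. Bartnik \cite{bartnik} and Chru\'sciel \cite{chrusciel} did this by showing that two such charts differ by a rigid motion and a lower order correction, and that the correction does not contribute to the flux. Michel \cite{michel} formulated the argument for general asymptotic charges, and Almaraz, Barbosa and de Lima \cite{abl} carried it out for manifolds modeled on the half-space $\mathbb R^{n+1}_+=\{x_{n+1}\geq 0\}$.

Recently, Almaraz, de Lima and Wang \cite{alw} introduced a weighted version of the mass in \cite{abl}, and identified it with a multiple of the constant term of the Green's function in the fractional Yamabe problem. The purpose of this note is to give a simpler proof of their main theorem.

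A smooth metric measure space (SMMS) $(M,g,v^mdvol_g)$ consists here of an $(n+1)$-dimensional Riemannian manifold $(M,g)$ with boundary $\Sigma$, a smooth function $v\geq 0$ with $v^{-1}(0)=\Sigma$, and a real number $m$. We always take $n\geq 2$ and $m>-1$. The SMMS is asymptotically Schwarzschild if it has coordinates at infinity (see Definition \ref{def:as}) in which
\begin{align}
g_{ij}&=\left(1+a|x|^{1-n-m}\right)\delta_{ij}+O'(|x|^{\epsilon-n-m}),\label{exp:g}\\
v&=\left(1+\frac a2|x|^{1-n-m}\right)x_{n+1}+x_{n+1}O'(|x|^{\epsilon-n-m}),\label{exp:v}
\end{align}
with $a\in\mathbb R$ and $0<\epsilon<1$. We write $u=O'(|x|^\beta)$ when $|u|+|x||\partial u|\leq C|x|^\beta$. With $e=g-\delta$ and $w=v-x_{n+1}$, the mass of \cite{alw} is
\begin{equation}\label{eq:mass}
\mathfrak m_{(g,v,m)}=\lim_{\rho\to\infty}\lim_{s\to0^+}\Big\{
\int_{|x|=\rho,\,x_{n+1}>s}\sum_{i=1}^{n+1}\mathbb U_i(e,w)\frac{x_i}{|x|}x_{n+1}^m\,d\sigma
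+\int_{|x|=\rho,\,x_{n+1}=s}\sum_{\alpha=1}^{n}e_{n+1\,\alpha}\frac{x_\alpha}{|x|}x_{n+1}^m\,d\overline\sigma\Big\},
\end{equation}
where the area elements $d\sigma$ and $d\overline\sigma$ are Euclidean and
$$
\mathbb U(e,w)=\mathrm{div}_\delta\, e-d\,\mathrm{tr}_\delta\, e+mx_{n+1}^{-1}\big(e(\partial_{n+1},\cdot)-2\,dw\big).
$$

\begin{theorem}[{\cite[Theorem 1.1]{alw}}]\label{thm:main}
Let $(M,g,v^mdvol_g)$ be an asymptotically Schwarzschild SMMS. If $-1<m<0$, consider only asymptotic coordinates in which the remainder in \eqref{exp:g} has the form
\begin{equation}\label{eq:extra}
O'(|x|^{\epsilon-n-m})\delta_{ij}+x_{n+1}O'(|x|^{\epsilon-n-m-1}).
\end{equation}
Then the limit \eqref{eq:mass} exists, and
\begin{equation}\label{eq:value}
\mathfrak m_{(g,v,m)}=(m+n)(m+n-1)\,a\,\sigma_{n,m},\qquad
\sigma_{n,m}=\int_{|x|=1,\,x_{n+1}>0}x_{n+1}^m\,d\sigma<\infty.
\end{equation}
All choices of asymptotic coordinates give the same value.
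\end{theorem}

The statement in \cite{alw} also assumes $m<1$, which we will not need. Formula \eqref{eq:value} is a direct computation, and the substance of the theorem is its last assertion. The proof in \cite[Section 6]{alw} follows the classical scheme. It normalizes the transition map by means of \cite[Propositions 3.8 and 3.9]{abl}, writes the linearized change of the integrand as a divergence, controls the nonlinear errors, and compares the fluxes through two families of hemispheres. The cases $m>0$, $m=0$ and $m<0$ are treated separately. We replace all of this by the expansion of a single function.

\begin{theorem}\label{thm:point}
Let $(M,g,v^mdvol_g)$ be an asymptotically Schwarzschild SMMS. Set $p=n+m-1>0$ and
$$
\mathcal M=v^{p}\left(1-|dv|_g^2\right).
$$
In any asymptotic coordinates,
\begin{equation}\label{eq:point}
\mathcal M=pa\left(\frac{x_{n+1}}{|x|}\right)^{p+2}+o(1),\qquad\text{uniformly as }|x|\to\infty.
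\end{equation}
Consequently,
\begin{equation}\label{eq:intrinsic}
pa=\limsup_{v\to\infty}\mathcal M+\liminf_{v\to\infty}\mathcal M.
\end{equation}
\end{theorem}

Here $\limsup_{v\to\infty}$ means $\lim_{s\to\infty}\sup_{\{v>s\}}$, and similarly for the lower limit. Thus the right-hand side of \eqref{eq:intrinsic} makes no reference to a chart. Condition \eqref{eq:extra} is not required in Theorem \ref{thm:point}.

\begin{remark}[On the origin of $\mathcal M$]
For a rotationally symmetric metric $d\tau^2+v(\tau)^2g_{\mathbb S^k}$, the function $\frac12v^{k-1}(1-|dv|^2)$ is the mass of Misner and Sharp \cite{misner-sharp}; see \cite{maeda-nozawa} for higher dimensions. Our $\mathcal M$ is modeled on it. For integers $m\geq2$, a SMMS is viewed in \cite[Remark 1.7]{alw} as the base of the warped product $g+v^2g_{\mathbb S^m}$, and $v^{-2}(1-|dv|_g^2)$ is the sectional curvature of the planes tangent to the fibers. Our exponent $p$ is dictated by the total dimension $n+m+1$ rather than by that of the fibers, and the limit of $\mathcal M$ depends on the direction. That mass can be recovered from curvature at infinity is a well-known principle; see for instance \cite{miao-tam}. We are not aware of an earlier appearance of \eqref{eq:point} or \eqref{eq:intrinsic}.
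\end{remark}

This note is organized as follows. In Section \ref{sec:value} we fix notation and prove \eqref{eq:value}. In Section \ref{sec:inv} we prove Theorem \ref{thm:point} and conclude the proof of Theorem \ref{thm:main}. These two sections use only calculus. The Appendix contains a complement which is not needed for either theorem.

\section{The value of the mass}\label{sec:value}

We use the definition given in \cite[Definition 4.1]{alw}.

\begin{definition}\label{def:as}
{\rm Asymptotic coordinates} for $(M,g,v^mdvol_g)$ are given by a compact set $K\subset M$ and a diffeomorphism $x:M\setminus K\to\{x\in\mathbb R^{n+1}_+\:|\:|x|>1\}$ such that \eqref{exp:g} and \eqref{exp:v} hold on all of $\{|x|>1\}$, for some $a\in\mathbb R$ and $0<\epsilon<1$. The SMMS is {\rm asymptotically Schwarzschild} if such coordinates exist.
\end{definition}

In asymptotic coordinates we write
$$
r=|x|,\qquad t=x_{n+1},\qquad \theta=t/r\in[0,1],\qquad p=n+m-1,
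$$
so that \eqref{exp:v} becomes
\begin{equation}\label{eq:omega}
v=t(1+\omega),\qquad \omega=\frac a2r^{-p}+O'(r^{\epsilon-1-p}).
\end{equation}
The next proposition is \cite[Proposition 4.4]{alw}. Its proof is essentially the computation done there, arranged to cover all $m$ at once.

\begin{proposition}\label{propo:value}
Under the hypotheses of Theorem \ref{thm:main}, the limit \eqref{eq:mass} exists and equals $(n+m)pa\,\sigma_{n,m}$.
\end{proposition}

\begin{proof}
Put $\kappa=0$ if $m\geq0$ and $\kappa=1$ if $m<0$, so that $m+\kappa>0$ unless $m=0$. By \eqref{exp:g} and \eqref{eq:extra}, we can write $e=f\delta+k$ with
$$
f=ar^{-p}+O'(r^{\epsilon-1-p}),\qquad |k|\leq C\theta^\kappa r^{\epsilon-1-p},\qquad|\partial k|\leq Cr^{\epsilon-2-p}.
$$
Since $w=t\omega$, the definition of $\mathbb U$ gives
$$
\mathbb U(e,w)=-n\,df-2m\,d\omega+m(f-2\omega)\frac{dt}{t}+\mathbb U(k,0).
$$
We evaluate this on $\partial_r$, using $dt(\partial_r)/t=1/r$ and $f-2\omega=O(r^{\epsilon-1-p})$:
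$$
\mathbb U(e,w)(\partial_r)=(n+m)pa\,r^{-p-1}+O\big((1+|m|\theta^{\kappa-1})r^{\epsilon-2-p}\big).
$$
On $\{r=\rho\}$, the measure $t^md\sigma$ is $\rho^{p+1}\theta^m$ times the area element of the unit hemisphere, on which $\theta^\beta$ is integrable for $\beta>-1$. Hence $\theta^m$ and $|m|\theta^{m+\kappa-1}$ are both integrable. So the first integral in \eqref{eq:mass} converges as $s\to0^+$, and its limit is $(n+m)pa\,\sigma_{n,m}+O(\rho^{\epsilon-1})$.

In the second integral we have $e_{n+1\,\alpha}=k_{n+1\,\alpha}$, so its absolute value is at most
$$
C\rho^{n-1}s^m(s/\rho)^\kappa\rho^{\epsilon-1-p}=C(s/\rho)^{m+\kappa}\rho^{\epsilon-1}.
$$
If $m\neq0$, it tends to zero as $s\to0^+$. If $m=0$, it converges because $g$ is continuous up to $\Sigma$, and its limit is $O(\rho^{\epsilon-1})$. As $\epsilon<1$, letting $\rho\to\infty$ finishes the proof.
\end{proof}

\section{Geometric invariance of the mass}\label{sec:inv}

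\begin{proof}[Proof of Theorem \ref{thm:point}]
All error terms below are uniform in the direction. Differentiating \eqref{eq:omega} and using $t\leq r$ and $\epsilon<1$, we get
$$
dv=(1+\omega)\,dt+t\,d\omega=dt+\frac a2r^{-p}\,(dt-p\theta\,dr)+o(r^{-p}).
$$
Since $\langle dt,dr\rangle_\delta=\theta$ and, by \eqref{exp:g}, $g^{ij}=(1-ar^{-p})\delta_{ij}+o(r^{-p})$, it follows that
$$
|dv|_g^2=(1-ar^{-p})\big(1+a(1-p\theta^2)r^{-p}\big)+o(r^{-p})=1-pa\,\theta^2r^{-p}+o(r^{-p}).
$$
Together with $v^p=\theta^pr^p(1+o(1))$, this gives $\mathcal M=pa\,\theta^{p+2}+o(1)$, which is \eqref{eq:point}.

The function $v$ is bounded on $K$ and, by \eqref{eq:omega}, on each set $\{1<r\leq R\}$. Thus $v\to\infty$ forces $r\to\infty$, and by \eqref{eq:point} both limits in \eqref{eq:intrinsic} lie between $0$ and $pa$. On the other hand, along a ray with fixed $\theta\in(0,1]$ we have $v\to\infty$ and $\mathcal M\to pa\,\theta^{p+2}$. Taking $\theta=1$ and then $\theta$ arbitrarily small, we see that
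$$
\limsup_{v\to\infty}\mathcal M=\max\{pa,0\},\qquad\liminf_{v\to\infty}\mathcal M=\min\{pa,0\}.
$$
Their sum is $pa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{propo:value} gives the existence of the limit and \eqref{eq:value}. By \eqref{eq:intrinsic},
$$
\mathfrak m_{(g,v,m)}=(m+n)\,\sigma_{n,m}\Big(\limsup_{v\to\infty}\mathcal M+\liminf_{v\to\infty}\mathcal M\Big)
$$
in every admissible coordinate system, and the right-hand side depends only on $(M,g,v)$ and $m$.
\end{proof}

\begin{remark}[On the Schwarzschild model]
For the model of \cite[Remark 4.2]{alw}, namely $g=u^{4/p}\delta$ and $v=u^{2/p}t$ with $u=1+\frac{pa}{4}r^{-p}$, one finds $1-|dv|_g^2=pa\,\theta^2r^{-p}u^{-2}$ and $v^p=\theta^pr^pu^2$. So \eqref{eq:point} holds there with no error term.
\end{remark}

\appendix
\section{Appendix}

In Theorem \ref{thm:main}, as in \cite[Theorem 4.5]{alw}, the function $v$ is part of the data, and \eqref{exp:v} is required in every chart. When $m=0$ the measure $v^mdvol_g$ does not determine $v$, and one may wish to let $v$ vary with the chart, or to omit it as in \cite{abl}. We show here that this does not change $a$ either.

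The argument is inspired by Huisken's description of mass as an isoperimetric deficit \cite{huisken, fan-shi-tam}. See \cite{almaraz-lima} for the half-space version, and \cite{benatti-fogagnolo, graf-hafemann} for recent related results under $C^0$ asymptotics.

\begin{proposition}
Let $-1<m<1$, so that $0<p<n$. Let $x$ and $y$ be half-space charts for the same end, meaning that $|x|\to\infty$ if and only if $|y|\to\infty$. If $g=(1+a|x|^{-p})\delta+o(|x|^{-p})$ in the first chart and $g=(1+\widetilde a|y|^{-p})\delta+o(|y|^{-p})$ in the second, then $a=\widetilde a$.
\end{proposition}

\begin{proof}
Let $y=\Phi(x)$ be the transition map, defined for $|x|\geq R$. The operator norm of $d\Phi$ tends to $1$, so integration along rays gives $|y|\leq(1+o(1))|x|$. By symmetry $|y|/|x|\to1$, and therefore
$$
\Phi^*\delta=(1+b|x|^{-p})\delta+o(|x|^{-p}),\qquad b=a-\widetilde a.
$$
Let $V$ be the Euclidean volume of $\Omega=\Phi(\{R<|x|<\rho\})$, and let $A$ be the Euclidean area of $\partial\Omega\cap\{y_{n+1}>0\}$. The inner hemisphere contributes $O(1)=o(\rho^{n-p})$ to $A$, so
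$$
\frac{(n+1)V}{\sigma_{n,0}}=\rho^{n+1}\Big(1+\frac{(n+1)^2b}{2(n+1-p)}\rho^{-p}+o(\rho^{-p})\Big),
\qquad
\frac{A}{\sigma_{n,0}}=\rho^{n}\Big(1+\frac{nb}{2}\rho^{-p}+o(\rho^{-p})\Big).
$$
The Euclidean isoperimetric inequality, applied to the union of $\Omega$ and its reflection across $\{y_{n+1}=0\}$, reads $((n+1)V/\sigma_{n,0})^{1/(n+1)}\leq(A/\sigma_{n,0})^{1/n}$. Letting $\rho\to\infty$ we obtain $\frac{n+1}{n+1-p}\,b\leq b$, that is, $b\leq0$. Exchanging the two charts gives $b\geq0$.
\end{proof}

\end{document}
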